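\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\vL}{\vec L}
\newcommand{\vf}{\vec f}

\title{A short proof of the scaling limit for the longest cycle in a sparse random digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vL_{c,n}$ be the length of a longest directed cycle in $D_{n,c/n}$. Anastos and Frieze showed that for large $c$ the ratio $\vL_{c,n}/n$ converges a.s.\ to a limit $\vf(c)$. We give a short proof that needs no Hamiltonicity argument. It uses duality for the assignment problem, inclusion--exclusion and sprinkling. It also gives $\vf(c)=1-\sum_{k\ge1}p_k(c)e^{-kc}$ with a finite formula for each polynomial $p_k$. An appendix extends the convergence to every $c>0$.
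\end{abstract}

\section{Introduction}
Our subject is the length $\vL_{c,n}$ of a longest directed cycle in $D=D_{n,p}$, where $p=c/n$ and $c$ is constant. This digraph has vertex set $[n]$, and each ordered pair of distinct vertices is an edge independently with probability $p$. A theorem of Frieze \cite{F} for graphs, transferred by McDiarmid's coupling \cite{M1}, shows that for large $c$ a longest cycle w.h.p.\ misses $O(ce^{-c})n$ vertices. Krivelevich, Lubetzky and Sudakov \cite{KLS} lowered this to $(2+\e_c)e^{-c}n$, with $\e_c\to0$ as $c\to\infty$. Anastos and Frieze proved that the normalized length converges for large $c$, first for graphs \cite{AF1} and then for digraphs \cite{AF}. For graphs, Anastos \cite{A} extended this to $c\ge20$, and a central limit theorem followed \cite{AEKP}. The proofs in \cite{A,AF1,AF} peel off a sparse part, find a Hamilton cycle through the remainder and some prescribed paths, and then approximate the peeling locally.

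We prove the theorem of \cite{AF} without these three steps. Let $\nu=\nu_{c,n}$ be the largest number of vertices that can be covered by vertex disjoint cycles of $D$. This is the value of an assignment problem, and a dual solution shows that $n-\nu$ is accounted for by small obstructions. Inclusion--exclusion over these obstructions gives the limit of $\nu/n$ as a series that is continuous in $c$. Continuity means that we can afford to increase $c$ slightly, and the extra edges join the cycles into one.

Passing from a bipartite matching to a long cycle by sprinkling is the method of \cite{KLS}, and Lemma \ref{sprinkle} is their argument with different parameters. The function $\phi$ below and the first moment count in Lemma \ref{few} are adapted from \cite{AF1,AF}.

Paths and cycles are directed, and a single vertex counts as a path. The words \emph{connected}, \emph{component}, \emph{tree}, \emph{leaf} and \emph{distance} refer to the underlying undirected multigraph.

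\medskip\noindent
{\bf Ports and packings.} Give each vertex $v$ an \emph{out-port} $v^+$ and an \emph{in-port} $v^-$. The edge $(v,w)$ \emph{uses} the ports $v^+$ and $w^-$. A \emph{packing} is a collection of vertex disjoint paths and cycles. For a set $Z$ of ports, a \emph{$Z$-packing} is a packing in which no path starts at a vertex $v$ with $v^-\in Z$ or ends at a vertex $v$ with $v^+\in Z$. Let
\[
\phi(Z)=\text{the least number of vertices left uncovered by a $Z$-packing}.
\]

\noindent
{\bf Clusters.} Let $V(Z)$ be the set of vertices with a port in $Z$. Let $D_Z$ consist of $V(Z)$ and all edges that use a port of $Z$, together with their endpoints. We call $Z$ \emph{tight} if every leaf of $D_Z$ lies in $V(Z)$. A \emph{cluster} is a tight set $Z$ such that $D_Z$ is connected and $1\le|Z|\le12n/c$. It is a \emph{tree cluster} if $D_Z$ is a tree. Let $\mathcal M$ be the family of inclusion-maximal clusters, and let $\mathcal T$ consist of the tree clusters in $\mathcal M$.

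\medskip
We begin with an exact formula for $\nu$.

\begin{theorem}\label{formula}
If $c$ is a sufficiently large constant, then w.h.p.\ the digraphs $D_Z$, $Z\in\mathcal M$, are vertex disjoint and
\[
\nu_{c,n}=n-\sum_{Z\in\mathcal M}\phi(Z).
\]
\end{theorem}

From it we deduce the scaling limit. Parts (a) and (b) below contain Theorem 1.3 of \cite{AF}. (We refer throughout to the January 2020 arXiv version of that paper.)

\begin{theorem}\label{limit}
Let $c$ be a sufficiently large constant, and let $p_k$ be the polynomials defined in \eqref{pk}. Then the series $\vf(c)=1-\sum_{k\ge1}p_k(c)e^{-kc}$ converges, and the following hold.
\begin{enumerate}[(a)]
\item $\E\vL_{c,n}/n\to\vf(c)$.
\item $\Pr(|\vL_{c,n}/n-\vf(c)|>\e)=e^{-\Omega(n)}$ for each fixed $\e>0$. Hence $\vL_{c,n}/n\to\vf(c)$ a.s.
\item W.h.p.\ $\vL_{c,n}=\nu_{c,n}-o(n)=n-\sum_{Z\in\mathcal T}\phi(Z)-o(n)$.
\end{enumerate}
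\end{theorem}

\begin{corollary}\label{terms}
As $c\to\infty$,
\[
\vf(c)=1-2e^{-c}-(c^2+2c-1)e^{-2c}-(c^4+O(c^3))e^{-3c}.
\]
\end{corollary}

This slightly corrects Corollary 1.2 of \cite{AF}, which has the coefficient $c^2+2c$ and the remainder $O(c^3e^{-3c})$.

Part (c) is our version of the tree formula, Theorem 1.1 of \cite{AF}. It can also be put in the form used there. Let $K$ be the vertex set of a largest strong component of $D$. Call $S\subseteq K$ \emph{closed} if
\begin{itemize}
\item each vertex of $K\setminus S$ has at least two in-neighbors and at least two out-neighbors in $K\setminus S$, and
\item no vertex of $S$ has exactly one in-neighbor, or exactly one out-neighbor, in $K\setminus S$.
\end{itemize}
For a component $T$ of $D[S]$, consider the packings in $T$ in which every path starts at a vertex with an in-neighbor in $K\setminus S$ and ends at a vertex with an out-neighbor in $K\setminus S$. Let $\phi(T)$ be the least number of vertices of $T$ missed by such a packing.

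\begin{corollary}\label{closed}
If $c$ is a sufficiently large constant, then w.h.p., uniformly over all closed sets $S$,
\[
\vL_{c,n}=|K|-\sum_T\phi(T)-o(n),
\]
where $T$ runs over the components of $D[S]$.
\end{corollary}

The peeling of \cite{AF} ends in a closed set when it is run without regard to edge colors. As printed it follows only blue in-edges and red out-edges, and this needs to be amended. Otherwise two vertices of in-degree one can receive red edges from the same vertex outside $S$. Every cycle misses one of the two, but the formula does not count the loss. Since we sum over all components, we do not need to show that $D[S]$ is nearly a forest.

Theorem \ref{formula} is proved in Section \ref{secformula}, and Theorem \ref{limit} and its corollaries in Section \ref{seclimit}. The only outside results needed, beyond elementary counting and probability, are Egerv\'ary's theorem and the bounded differences inequality. The appendix, on which nothing else depends, proves the following extension. To our knowledge it is new.

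\begin{theorem}\label{allc}
The function $\vf$ extends continuously to $(0,\infty)$ in such a way that parts (a) and (b) of Theorem \ref{limit} hold for every $c>0$.
\end{theorem}

\subsection{Structure of the clusters}
The first lemma holds in every digraph on $n$ vertices.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item If $Y\subseteq Z$ then $\phi(Y)\le\phi(Z)\le\min\{|Z|,n-\nu\}$.
\item The value $\phi(Z)$ is unchanged if $D$ is replaced by $D_Z$. In particular, $\phi(Y\cup Z)=\phi(Y)+\phi(Z)$ when $D_Y$ and $D_Z$ are vertex disjoint.
\item If $Z$ is not tight, then there is $z\in Z$ such that $\phi(Y)=\phi(Y\setminus\{z\})$ for all $Y\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every $Z$-packing is a $Y$-packing. The vertices outside $V(Z)$, taken as one-vertex paths, form a $Z$-packing, and so does any collection of disjoint cycles.

(ii) If we delete from a $Z$-packing the edges that use no port of $Z$, we get a $Z$-packing on the same vertices. The vertices outside $D_Z$ can then be covered by one-vertex paths.

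(iii) Let $w\notin V(Z)$ be a leaf of $D_Z$. By symmetry suppose that its edge is $(v,w)$, and put $z=v^+\in Z$. Take an optimal $(Y\setminus\{z\})$-packing. As in (ii), we may assume that each of its edges uses a port of $Y\setminus\{z\}$, so that $w$ is a one-vertex path. If a path ends at $v$, extend it to $w$. The result is a $Y$-packing on the same vertices.
\end{proof}

\begin{lemma}\label{few}
Let $c$ be a sufficiently large constant and let $n$ be large. For every $k\geq1$, the expected number of clusters of size $k$ is at most $8^{-k}n$. For fixed $k$, the expected number of these that are not tree clusters is $O(1)$.
\end{lemma}

\begin{proof}
Let $Z$ be a cluster of size $k$. Let $T$ be a minimal subtree of $D_Z$ containing $V(Z)$, and suppose that $T$ has $m$ vertices. Its vertices outside $V(Z)$ are pairwise non-adjacent and have degree at least two in $T$. Hence $2(m-k)\le m-1$, that is,
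\begin{equation}\label{size}
m\le2k-1.
\end{equation}
So for large $c$ the expected number of clusters of size $k\le 12n/c$ is at most
\begin{multline}\label{count}
\sum_{m=1}^{2k-1}\binom nm m^{m-2}(2p)^{m-1}4^m\bigl(1-kp(1-p)^{k-1}\bigr)^{n-m}\\
\le n(8ec)^{2k}\exp\{-e^{-13}ck/2\}\le8^{-k}n.
\end{multline}
{\bf Explanation for \eqref{count}:} We choose $T$ with its orientation, and then choose $Z$ among the $4^m$ sets of ports of $T$. A vertex outside $T$ has $k$ potential edges that use a port of $Z$, and tightness forbids exactly one of them being present. These conditions are independent of each other and of the edges of $T$. Finally, $kp\le12$ gives $(1-p)^{k-1}\ge e^{-13}$ and $n-m\ge n/2$.

If $D_Z$ is not a tree, then it contains an undirected cycle. At least half of the vertices of this cycle are in $V(Z)$. Its union with $T$ has at most $4k$ vertices and at least as many edges as vertices. For fixed $k$ the expected number of such subgraphs of $D$ is $O(1)$, and each allows $O(1)$ choices of $Z$.
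\end{proof}

\section{Proof of Theorem \ref{formula}}\label{secformula}
We use Egerv\'ary's theorem \cite{E}; see \cite[Chapter 17]{S}. Consider a bipartite graph with integer edge weights. A \emph{cover} gives each vertex an integer label so that the labels at the ends of each edge sum to at least its weight. If there is a perfect matching, then the maximum weight of a perfect matching equals the minimum total of a cover. The appendix uses the companion statement that the maximum weight of an arbitrary matching equals the minimum total of a nonnegative cover.

Form a bipartite graph on the ports of $D$. It has an edge $v^+w^-$ of weight 1 for each edge $(v,w)$ of $D$, and an edge $v^+v^-$ of weight 0 for each vertex $v$. Its perfect matchings correspond to the collections of disjoint cycles in $D$, and their maximum weight is $\nu$. Write the labels of $v^+$ and $v^-$ in a minimum cover as $1+y_v$ and $-x_v$. Then
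\begin{equation}\label{dual}
x_w\le y_v\ \text{ for each edge }(v,w),\qquad h_v:=1+y_v-x_v\ge0,\qquad\sum_vh_v=\nu.
\end{equation}
Summing along a cycle $C$, or along a path $P$ from $u$ to $w$, bounds the number of its vertices:
\begin{equation}\label{telescope}
|C|\le\sum_{v\in C}h_v,\qquad |P|\le\sum_{v\in P}h_v+x_u-y_w.
\end{equation}

The $h_v$ are nonnegative integers with sum at most $n$. So at least $n/2$ vertices have $h_v\le1$, that is, $y_v\le x_v$. Let $t$ be a median of $x$ over these vertices. Then the sets $\{v:y_v\le t\}$ and $\{v:x_v\ge t\}$ both have size at least $n/4$. Put
\[
Z_0=\{v^-:x_v>t\}\cup\{v^+:y_v<t\}.
\]
A path from $u$ to $w$ in a $Z_0$-packing has $x_u\le t\le y_w$. By \eqref{telescope}, a $Z_0$-packing covers at most $\nu$ vertices. Hence $\phi(Z_0)=n-\nu$.

Next we show that $Z_0$ is small. W.h.p.\ there is an edge from $A$ to $B$ for all $A,B\subseteq[n]$ with $|A||B|\ge3n^2/(2c)$, because the failure probability is at most
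\[
4^n(1-p)^{3n^2/(2c)-n}\le e^c(4e^{-3/2})^n=o(1).
\]
By \eqref{dual}, there is no edge from $\{y\le t\}$ to $\{x>t\}$, and none from $\{y<t\}$ to $\{x\ge t\}$. So $\{x>t\}$ and $\{y<t\}$ each have fewer than $6n/c$ vertices, and $|Z_0|\le12n/c$.

By Lemma \ref{basic}(iii) we can discard ports from $Z_0$, without changing $\phi$, until it is tight. Its ports in any one component of $D_{Z_0}$ then form a cluster. By Lemma \ref{basic}(i), the union $Z^*$ of all clusters therefore satisfies $\phi(Z^*)=n-\nu$.

Finally, Lemma \ref{few} shows that w.h.p.\ no cluster has more than $\log n$ ports. Suppose that $Y,Z$ are clusters and that $D_Y,D_Z$ share a vertex. Then $D_{Y\cup Z}=D_Y\cup D_Z$ is connected, and $Y\cup Z$ is tight and has at most $2\log n$ ports. So $Y\cup Z$ is a cluster. It follows that distinct maximal clusters have vertex disjoint digraphs, and Lemma \ref{basic}(ii) gives $\phi(Z^*)=\sum_{Z\in\mathcal M}\phi(Z)$. \qed

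\section{Proof of Theorem \ref{limit}}\label{seclimit}
\subsection{The limit of $\nu_{c,n}/n$}
We use inclusion--exclusion, as in the linked cluster expansions of statistical mechanics. Define
\[
\mu(Z)=\sum_{Y\subseteq Z}(-1)^{|Z\setminus Y|}\phi(Y),\qquad\text{so that}\qquad\phi(Z)=\sum_{Y\subseteq Z}\mu(Y).
\]
By Lemma \ref{basic}(i), $|\mu(Z)|\le|Z|2^{|Z|}$. If $Z$ is not tight, then the terms of $\mu(Z)$ cancel in pairs by Lemma \ref{basic}(iii). If $D_Z$ is disconnected, then $Z$ splits into nonempty parts $Z_1,Z_2$ with $\phi(Y)=\phi(Y\cap Z_1)+\phi(Y\cap Z_2)$ for all $Y\subseteq Z$. Both alternating sums vanish, so again $\mu(Z)=0$.

Thus a subset of a cluster has $\mu=0$ unless it is itself a cluster. By Theorem \ref{formula}, w.h.p.\ each cluster lies in exactly one maximal cluster, and
\begin{equation}\label{expansion}
n-\nu=\sum_{k\ge1}W_k,\qquad\text{where}\quad W_k=\sum_{\text{clusters }Z,\ |Z|=k}\mu(Z).
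\end{equation}

Let $\mathcal P_{k,m}$ be the set of \emph{patterns} $(T,Z)$, where $T$ is an oriented tree on $[m]$ and $Z$ is a tight set of $k$ ports of $T$ with $T_Z=T$. As in \eqref{size}, patterns exist only for $m\le2k-1$. Writing $\mu_T$ for $\mu$ computed in $T$, we define
\begin{equation}\label{pk}
p_k(c)=\sum_{m=1}^{2k-1}\frac{c^{m-1}}{m!}\sum_{(T,Z)\in\mathcal P_{k,m}}\mu_T(Z).
\end{equation}
Since $|\mathcal P_{k,m}|\le m^{m-2}8^m$, there is an absolute constant $C$ such that
\begin{equation}\label{pkbound}
|p_k(c)|\le C^kc^{2k-2}\qquad(c\ge1).
\end{equation}
So the series for $\vf$ converges uniformly for large $c$, and $\vf$ is continuous there.

Fix $(T,Z)\in\mathcal P_{k,m}$. Let $N$ count the injections $[m]\to[n]$ under which $Z$ goes to a set $Z'$ and $T$ goes to $D_{Z'}$. Each injection requires $m-1$ edges to be present and $kn-O(1)$ to be absent. Hence $\E N=(1+o(1))c^{m-1}e^{-kc}n$. In the same way, pairs of injections with disjoint images contribute $(1+o(1))(\E N)^2$ to $\E N^2$. Overlapping pairs form connected subgraphs of bounded size, so they contribute $O(n)$. By Chebyshev's inequality, $N/n\to c^{m-1}e^{-kc}$ in probability.

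A tree cluster whose digraph has $m$ vertices is counted $m!$ times over all patterns. By Lemma \ref{basic}(ii), its value of $\mu$ is that of the pattern. The other clusters of size $k$ are negligible by Lemma \ref{few}. So $W_k/n\to p_k(c)e^{-kc}$ in probability for each $k$. Lemma \ref{few} also gives $\E|W_k|/n\le k4^{-k}$, which bounds the tail of \eqref{expansion} uniformly in $n$. Therefore $\nu/n\to\vf(c)$ in probability. As $0\le\nu\le n$,
\begin{equation}\label{nulimit}
\E\nu_{c,n}/n\to\vf(c).
\end{equation}

\subsection{From many cycles to one}\label{merge}
For a fixed integer $\ell$, let $\Lambda_{c,n}$ be the largest number of vertices of $D_{n,c/n}$ that can be covered by disjoint paths with exactly $\ell$ vertices each.

Cutting a cycle into such paths wastes fewer than $\ell$ vertices. For any fixed $r$, a packing has at most $n/r$ cycles longer than $r$, while the expected number of cycles of length at most $r$ in $D$ is $O(1)$. Hence
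\begin{equation}\label{cut}
\Lambda_{c,n}\ge\vL_{c,n}-\ell\qquad\text{and}\qquad\E\Lambda_{c,n}\ge\E\nu_{c,n}-o(n).
\end{equation}
The $n$ out-neighborhoods are independent, and changing one of them changes $\Lambda_{c,n}$ by at most $\ell$. For such a function the bounded differences inequality \cite{M2} states that
\begin{equation}\label{conc}
\Pr(|\Lambda_{c,n}-\E\Lambda_{c,n}|\ge\e n)\le2e^{-2\e^2n/\ell^2}.
\end{equation}

The next lemma follows \cite{KLS}. Its depth first search step is due to Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}.

\begin{lemma}\label{sprinkle}
Fix $0<b<c$ and $0<\e<1$. If $\ell$ is a sufficiently large constant, then $D_{n,b/n}$ and $D_{n,c/n}$ can be coupled so that $\vL_{c,n}\ge\Lambda_{b,n}-\e n$ with probability $1-e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Write $D_{n,c/n}$ as the union of $D_{n,b/n}$ and an independent $D_{n,p'}$, where $p'\ge(c-b)/n$. Expose $D_{n,b/n}$ and fix $M=\Lambda_{b,n}/\ell$ disjoint paths in it with $\ell$ vertices each. Put $\delta=\e/9$, $r=\lceil\delta\ell\rceil\le2\delta\ell$ and $s=\lceil\delta n/\ell\rceil$.

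Define a digraph $\Gamma$ on these paths, with an edge $(P,Q)$ if $D_{n,p'}$ has an edge from the last $r$ vertices of $P$ to the first $r$ vertices of $Q$. The probability that there are two disjoint $s$-sets in $\Gamma$ with no edge from the first to the second is at most
\[
4^{n/\ell}e^{-p'r^2s^2}\le4^{n/\ell}e^{-(c-b)\delta^4n}=e^{-\Omega(n)}
\]
for large $\ell$. Suppose that there are no such sets. We may assume that $M\ge4s$, as otherwise $\Lambda_{b,n}\le\e n$.

Run depth first search on $\Gamma$. The stack always forms a path, and no edge goes from a finished vertex to an unvisited one. Each step lowers the number of unvisited vertices by one or raises the number of finished vertices by one. At some moment the two numbers are equal, and hence both less than $s$. The stack then has more than $M-2s\ge2s$ vertices. An edge from its last $s$ vertices to its first $s$ closes a cycle of length at least $M-4s$ in $\Gamma$.

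This gives a cycle of $D_{n,c/n}$ containing at least $\ell-2r$ vertices from each of $M-4s$ paths. Its length is at least $M\ell-4s\ell-2rM\ge\Lambda_{b,n}-9\delta n$.
\end{proof}

Now fix $0<\e<1$. By continuity, choose $b<c<d$ so close to $c$ that \eqref{nulimit} holds at $b$ and $d$, and $\vf(b),\vf(d)$ are within $\e$ of $\vf(c)$. Choose $\ell$ so that Lemma \ref{sprinkle} applies to both $(b,c)$ and $(c,d)$. The second application gives
\[
\E\Lambda_{c,n}\le\E\vL_{d,n}+\e n+o(n)\le\E\nu_{d,n}+\e n+o(n).
\]
Using \eqref{nulimit}, \eqref{cut} and \eqref{conc}, we find that with probability $1-e^{-\Omega(n)}$,
\begin{align*}
\vL_{c,n}&\ge\Lambda_{b,n}-\e n\ge\E\Lambda_{b,n}-2\e n\ge(\vf(c)-4\e)n,\\
\vL_{c,n}&\le\Lambda_{c,n}+\ell\le\E\Lambda_{c,n}+\e n+\ell\le(\vf(c)+4\e)n.
\end{align*}
Together with the Borel--Cantelli lemma this proves (b), and (a) follows since $0\le\vL_{c,n}\le n$.

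For (c), note that $\nu_{c,n}-\vL_{c,n}$ is nonnegative and has expectation $o(n)$. By Lemma \ref{few}, the total size of the non-tree clusters also has expectation $o(n)$. So (c) follows from Markov's inequality, Theorem \ref{formula} and the bound $\phi(Z)\le|Z|$. \qed

\subsection{The corollaries}
\begin{proof}[Proof of Corollary \ref{terms}]
In \eqref{pk}, an isomorphism type of pattern contributes $\mu c^{m-1}$ divided by its number of automorphisms. For $k=1$ the tree is a single vertex, $Z$ is either of its ports, and $\mu=1$. So $p_1=2$. For $k=2$ the types are as follows.
\[
\begin{array}{llrc}
T&Z&\mu&\text{total contribution}\\ \hline
v&\{v^+,v^-\}&-1&-1\\
u\to v&\{u^+,v^+\}\text{ or }\{u^-,v^-\}&1&2c\\
u\to v\ \text{ or }\ u\to w\to v&\{u^+,v^-\}&0&0\\
u\to w\leftarrow v&\{u^+,v^+\}&1&c^2/2\\
u\leftarrow w\to v&\{u^-,v^-\}&1&c^2/2
\end{array}
\]
For $k=3$ and $m=5$, equality in \eqref{size} forces the underlying tree to be a path, with one port of $Z$ at each of its first, third and fifth vertices. Here $\mu=1$ if these are all out-ports or all in-ports, and $\mu=0$ otherwise. Each of these two types has two automorphisms, so $p_3=c^4+O(c^3)$. The remaining terms are bounded by \eqref{pkbound}.
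\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Write $\phi'$ for $\phi$ computed in $D[K]$. Let $Z$ consist of those ports of vertices of $S$ that are used by no edge between $S$ and $K\setminus S$. By Lemma \ref{basic}(ii), $\phi'(Z)=\sum_T\phi(T)$. W.h.p.\ a longest cycle has more than $n/2$ vertices and so lies in $K$. It is a $Z$-packing, and hence $\phi'(Z)\le|K|-\vL_{c,n}$.

For the reverse inequality, let $Y_0$ be the union of the clusters in $\mathcal T$. W.h.p.\ $D_{Y_0}$ is a forest and $\phi(Y_0)=n-\vL_{c,n}-o(n)$. Discard the ports of vertices outside $K$, and then apply Lemma \ref{basic}(iii) in $D[K]$ repeatedly. This gives a set $Y\subseteq Y_0$ that is tight in $D[K]$. Since a packing in $D[K]$ is also one in $D$,
\[
\phi'(Y)\ge\phi(Y_0)-(n-|K|)=|K|-\vL_{c,n}-o(n).
\]
It remains to show that $Y\subseteq Z$. Suppose not, and consider the edges that join a port of $Y\setminus Z$ to a vertex of $K\setminus S$. As $S$ is closed, every port of $Y\setminus Z$ is used by at least two of them. An endpoint of one of these edges that is not in $V(Y\setminus Z)$ lies in $K\setminus S$, and so is not in $V(Y)$. By tightness it is joined to at least two ports of $Y$, and these cannot be in $Z$. So the edges form a nonempty subgraph of the forest $D_{Y_0}$ with no leaf, a contradiction.
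\end{proof}

\appendix
\section{Proof that the limit exists for every $c$}
We prove Theorem \ref{allc}. The proof of (a) and (b) in Section \ref{merge} used only \eqref{nulimit} and the continuity of $\vf$. It is therefore enough to show that $\E\nu_{c,n}/n$ converges to a continuous function on $(0,\infty)$.

For a packing $F$, let $|F|$ be the number of vertices it covers and $\pi(F)$ its number of paths. For an integer $\lambda\ge1$ put
\[
\Phi_\lambda=\max_F\,\bigl(|F|-\lambda\pi(F)\bigr),\qquad\text{so that}\quad\nu\le\Phi_\lambda\le n.
\]

\begin{lemma}\label{local}
For each $\lambda$, $\E\Phi_\lambda/n$ converges to a continuous function $f_\lambda(c)$.
\end{lemma}

\begin{lemma}\label{uniform}
For all $\e,c_0>0$ there is $\lambda$ such that, for each $c\ge c_0$, w.h.p.\ $\Phi_\lambda\le\nu+2\e n$.
\end{lemma}

By these lemmas, for $c\ge c_0$ all limit points of $\E\nu_{c,n}/n$ lie in $[f_\lambda(c)-2\e,f_\lambda(c)]$. As $\e$ is arbitrary, the limit exists, and on $[c_0,\infty)$ it is a uniform limit of continuous functions. This proves Theorem \ref{allc}.

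\subsection{Proof of Lemma \ref{local}}
Local approximation of matching problems is well known \cite{EL,NO}. We obtain what we need from the standard analysis of the projected subgradient method \cite{N}.

In the bipartite graph of Section \ref{secformula}, raise every weight by $\lambda-1$. The edges of a packing $F$, together with the edges $v^+v^-$ at its uncovered vertices, form a matching of weight $(\lambda-1)n+|F|-\lambda\pi(F)$. Every maximal matching arises in this way, so the maximum weight is $(\lambda-1)n+\Phi_\lambda$.

In a minimum nonnegative cover, the label of $v^-$ is $\lambda-\xi_v$ for some $\xi_v\in[0,\lambda]$. Given any such $\xi$, the least feasible label of $v^+$ is $\max\{0,\xi_v-1,\max_{(v,w)\in D}\xi_w\}$. Real labels still bound the weight of every matching, so Egerv\'ary's theorem gives
\[
\Phi_\lambda=\min_{\xi\in[0,\lambda]^n}H(\xi),\qquad H(\xi)=\sum_v\max\Bigl\{0,\ 1-\xi_v,\ \max_{(v,w)\in D}(1+\xi_w-\xi_v)\Bigr\}.
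\]
Each summand of $H$ is a maximum of affine functions. Average the gradients of those that attain the maximum, and sum over $v$. This gives a subgradient $G(\xi)$ of $H$. Its coordinate $G_v$ is determined by the digraph and the values of $\xi$ within distance two of $v$. Also $\|G(\xi)\|^2\le Q:=\sum_v(1+d^-(v))^2$, where $d^-$ denotes in-degree, and $\E Q=O(n)$.

Fix an integer $I$ and put $\eta=I^{-1/2}$. Let $\xi^0=0$, and obtain $\xi^{i+1}$ by truncating each coordinate of $\xi^i-\eta G(\xi^i)$ to $[0,\lambda]$. If $\xi^*$ is a minimizer of $H$ on $[0,\lambda]^n$, then
\[
\|\xi^{i+1}-\xi^*\|^2\le\|\xi^i-\xi^*\|^2-2\eta\bigl(H(\xi^i)-\Phi_\lambda\bigr)+\eta^2Q.
\]
Summing over $0\le i<I$ gives
\begin{equation}\label{descent}
0\le\frac1I\sum_{i<I}H(\xi^i)-\Phi_\lambda\le\frac{\lambda^2n+Q}{2\sqrt I}.
\end{equation}
The summand of $H(\xi^i)$ at $v$ lies in $[0,\lambda+1]$, and it depends only on the isomorphism type of the rooted ball of radius $2i+1$ about $v$. This ball converges in distribution to that of a Galton--Watson tree with independent Poisson$(c)$ numbers of in-children and out-children. So $\E H(\xi^i)/n$ converges for fixed $I$ and $i$. Letting $I\to\infty$ in \eqref{descent} shows that $\E\Phi_\lambda/n$ converges.

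Adding an edge changes $\Phi_\lambda$ by at most $\lambda$. Hence $|f_\lambda(c)-f_\lambda(b)|\le\lambda|c-b|$. \qed

\subsection{Proof of Lemma \ref{uniform}}
Take $x,y,h$ as in \eqref{dual}, and let $F$ attain $\Phi_\lambda$. Then $\pi(F)\le n/\lambda$, and we may assume that $|F|>2\e n$. Let $t_1$ and $t_2$ be the $\lceil\e n\rceil$th smallest and the $\lceil\e n\rceil$th largest values of $x$ on the vertices of $F$, counted with multiplicity.

Suppose first that $t_2-t_1<\lambda$. Shorten each path of $F$ until it vanishes or both its ends have $x\in[t_1,t_2]$. This removes fewer than $2\e n$ vertices. A shortened path from $u$ to $w$ has $x_u-y_w\le x_u-x_w+1\le\lambda$. So \eqref{telescope} gives $|F|\le\nu+\lambda\pi(F)+2\e n$, as required.

Suppose instead that $t_2-t_1\ge\lambda$. We show that for large $\lambda$ this has probability $o(1)$. A vertex $v$ satisfies $x_v\le t<y_v$ for at most $h_v$ integers $t$. So there is an integer $t\in[t_1,t_2)$ for which $S=\{v:x_v\le t<y_v\}$ has size at most $n/\lambda$. By \eqref{dual}, $D-S$ has no edge from $\{x\le t\}$ to $\{x>t\}$.

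Working in $D-S$, let $A$ be the set of vertices reachable from a vertex of $F$ with $x\le t$. Let $B$ be the set of vertices that can reach a vertex of $F$ with $x>t$. If $\lambda\ge2/\e$, then:
\begin{enumerate}[(1)]
\item $A$ and $B$ are disjoint, and their sizes $a,b$ are at least $\e n/2$.
\item In $D-S$, no edge leaves $A$ and no edge enters $B$.
\item Apart from a set $R$ of at most $4n/\lambda$ vertices, every vertex of $A$ has an in-neighbor in $A$ and every vertex of $B$ has an out-neighbor in $B$.
\end{enumerate}
To see (3), note that the exceptions are vertices of $F-S$. Each cycle of $F-S$ lies within $A$ or within $B$. There are at most $2n/\lambda$ paths in $F-S$, and each consists of a segment in $B$ followed by a segment in $A$, either of which may be empty.

Fix $S,R,a,b$, and let $N=n-|S|\ge n/2$. Put $\alpha=(1-p)^{a/2}$, $\beta=(1-p)^{b/2}$ and $\gamma=1-e^{-c_0\e/4}$, so that $\alpha,\beta\le1-\gamma$. For given $A$ and $B$, condition (2) forbids $ab+(a+b)(N-a-b)$ edges, while (3) concerns only edges inside $A$ or inside $B$. So both hold with probability at most
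\[
\gamma^{-|R|}\bigl((1-\alpha^2)\beta\bigr)^a\bigl((1-\beta^2)\alpha\bigr)^b(\alpha^2\beta^2)^{N-a-b}.
\]
Now
\[
(1-\alpha^2)\beta+(1-\beta^2)\alpha+\alpha^2\beta^2=1-(1-\alpha)(1-\beta)(1-\alpha\beta)\le1-\gamma^3.
\]
By the multinomial theorem, the sum over all $A,B$ of sizes $a,b$ is at most $\gamma^{-4n/\lambda}e^{-\gamma^3n/2}$. There are $\exp\{O(n\lambda^{-1}\log\lambda)\}$ choices of $S,R,a,b$. The total is $o(1)$ once $\lambda$ is large in terms of $\e$ and $c_0$. \qed

\end{document}
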